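\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\UU}{\mathbb{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ox}{\overline{x}}
\newcommand{\oy}{\overline{y}}
\newcommand{\oz}{\overline{z}}
\newcommand{\ov}{\overline{v}}
\newcommand{\ow}{\overline{w}}
\newcommand{\oV}{\overline{V}}

\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\GL}{GL}

\title[Groupoids and finite axiomatizability]{Groupoids and the Division Ring of a Finitely Axiomatizable Theory}
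\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $\aleph_1$-categorical theory whose geometry is locally modular and non-trivial has an associated division ring. Hrushovski conjectured that for a finitely axiomatizable theory this ring is infinite, and that it is finitely presented. We prove the first of these two assertions. More precisely, if the division ring is algebraic over a finite field, then every reduct of the theory to a finite language is $\aleph_0$-categorical, and the theory is pseudofinite. The proof studies the groups attached to finite tuples of fibers of a relatively internal map, and shows that tuples of bounded length control all the others. Towards the second assertion, we show that the ring is finitely generated when the theory is almost strongly minimal.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

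\section{Introduction}
\label{intro}

\noindent
Geometric stability theory grew in part out of the question of which categorical theories can be axiomatized by one sentence. In what follows, theories are complete, countable and have infinite models, and a finitely axiomatizable theory has a finite language. The two main known restrictions are due to Zilber \cite{zilber} (see also \cite{chl}) and to Hrushovski \cite{hru94}:

\begin{theorem}
\label{known}
A finitely axiomatizable $\aleph_1$-categorical theory is not $\aleph_0$-categorical, and its strongly minimal sets are locally modular.
\end{theorem}

Such theories exist: Peretyat'kin \cite{per} constructed one, with trivial geometry. Suppose instead that $T$ is $\aleph_1$-categorical, and that its geometry is locally modular and non-trivial. Then $T$ interprets a strongly minimal group $V$, whose geometry is projective over the division ring $D$ of its quasi-endomorphisms. We call $D$ the division ring of $T$.

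Hrushovski conjectured in \cite{hru94} (see the introduction of \cite{bb}) that if $T$ is finitely axiomatizable, then $D$ is infinite, and is finitely presented as a ring. Blossier and Bouscaren \cite{bb} proved this when $T$ is the theory of a strongly minimal group. To our knowledge, neither assertion had been proved for general $T$. We establish the first one:

\begin{theorem}
\label{main}
Let $T$ be a finitely axiomatizable $\aleph_1$-categorical theory with non-trivial geometry. Then its division ring is infinite. In fact, it contains a non-zero element of infinite multiplicative order.
\end{theorem}

We do not settle the assertion about finite presentation. In that direction we only prove that $D$ is finitely generated as a ring when $T$ is almost strongly minimal (Proposition \ref{asm}).

Theorem \ref{main} does not follow from Theorem \ref{known}, because a theory with finite division ring need not be $\aleph_0$-categorical: take a vector space over $\mathbb{F}_2$ with infinitely many constants. We will show that this can only happen in an infinite language.

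\begin{definition}
A theory is \emph{locally $\aleph_0$-categorical} if its reduct to any finite set of formulas is $\aleph_0$-categorical.
\end{definition}

\begin{theorem}
\label{structure}
Let $T$ be $\aleph_1$-categorical, with non-trivial locally modular geometry and division ring $D$. Then $T$ is locally $\aleph_0$-categorical if and only if $D$ is an algebraic extension of a finite field. In that case $T$ is pseudofinite, and if its language is finite, $T$ is totally categorical.
\end{theorem}

For the group $V$ alone, this is a matter of linear algebra. The difficulty is that finiteness of the language does not obviously pass from $T$ to $V$. A model of $T$ is built from $V$ by a sequence of fibrations with internal fibers. A single relation between fibers can be followed around a loop of fibers of any length, and each length produces a new relation on the base. These relations could a priori name infinitely many vectors, or infinitely many scalars. The next theorem rules this out, and makes no assumption on the geometry.

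\begin{theorem}
\label{transfer}
Let $T$ be $\aleph_1$-categorical, and let $V$ be a $\emptyset$-definable strongly minimal set in $T^{eq}$. If the structure induced on $V$ is locally $\aleph_0$-categorical, then so is $T$.
\end{theorem}

Our approach comes from Jimenez's work on relative internality \cite{jim}. There, the binding groups of the fibers of a map are assembled into a groupoid, and those of finite independent tuples of fibers into a Delta groupoid, whose face maps are restrictions. Two properties are singled out. One is collapse, meaning that the restriction maps are eventually injective. The other is retractability, taken from Goodrick and Kolesnikov \cite{gk}, meaning that the objects can be identified in a coherent and definable way. We use the same kind of system, with two changes: we allow all finite tuples of fibers, and we only record what a given finite set of formulas can see. Collapse fails in general. For abelian groups we show instead that the system is determined by a finite skeleton. For finite simple non-abelian groups we show that each component of a natural groupoid is either retractable, or can be handled with smaller groups.

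The other ingredients are classical. The finite skeleton comes from Hrushovski's theorem \cite{hru89} that a totally categorical theory admits a finite language, which builds on work of Ahlbrandt and Ziegler \cite{az}. We apply it to an auxiliary split cover, since our own cover is not yet known to be $\aleph_0$-categorical. The separate treatment of abelian and simple groups is familiar from the theory of finite covers \cite{eim}, and our towers of fibrations are a form of Zilber's ladder theorem \cite{zilber}.

Section \ref{prelim} collects the results that we quote. Section \ref{frames} sets up the induction. Sections \ref{abelian} and \ref{finite} treat fibrations with abelian and with finite groups, and section \ref{towers} deduces Theorem \ref{transfer}. Section \ref{ring} contains the applications to the division ring.

From now on $T$ is $\aleph_1$-categorical, hence $\omega$-stable. We work in $T^{eq}$, with a monster model $\UU$ and a fixed countable model $M \prec \UU$. We also fix a $\emptyset$-definable strongly minimal set $V$. Unless parameters are mentioned, definable means $\emptyset$-definable. Our reference for stability theory is \cite{pillay}.

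\bigskip
\section{Preliminaries}
\label{prelim}
\noindent

The first fact is stable embeddedness, in the forms given in the appendix of \cite{ch}.

\begin{fact}
\label{stabemb}
Let $Z \subset \UU$ be the union of a small set and of definable sets $X_1, \dots, X_r$.
\begin{enumerate}
\item If a subset of a finite product of the $X_i$ is definable with parameters, its code lies in $\dcl(Z)$.
\item Tuples with the same type over $Z$ are conjugate under $\Aut(\UU/Z)$. An element fixed by $\Aut(\UU/Z)$ lies in $\dcl(Z)$, and an element with finite orbit lies in $\acl(Z)$.
\end{enumerate}
\end{fact}

Every non-algebraic type of $T$ is non-orthogonal to $V$, and type-definable groups in $T$ are definable with the same parameters. So \cite[Chapter 7, Section 4]{pillay} gives:

\begin{fact}
\label{binding}
Let $A = \acl(A)$ be small and let $a \notin A$. There is $a_1 \in \dcl(Aa) \setminus A$ whose type $q$ over $A$ is internal to $V$. The permutations of $q(\UU)$ induced by $\Aut(\UU/A \cup V)$ form an $A$-definable group with an $A$-definable action. Over further parameters, this group is definably isomorphic to a group in $V^{eq}$.
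\end{fact}

We need three theorems about $\aleph_0$-categorical structures. A structure with finitely many sorts is viewed as one-sorted, with a predicate for each sort.

\begin{fact}[\cite{hru89}]
\label{finlang}
A totally categorical theory admits a finite language: there are finitely many $\emptyset$-definable relations from which all the others are $\emptyset$-definable.
\end{fact}

Each of these relations is defined using finitely many symbols. So a countable totally categorical structure has the same automorphisms as its reduct to some finite part of the original language.

\begin{fact}[\cite{zilber}, \cite{chl}]
\label{fmp}
A totally categorical theory is pseudofinite, that is, each of its sentences has a finite model.
\end{fact}

\begin{fact}[\cite{bcm}]
\label{bcm}
An $\aleph_0$-categorical $\omega$-stable group has an abelian subgroup of finite index.
\end{fact}

Finally, suppose that $V$ is a locally modular strongly minimal group, written additively. A \emph{quasi-endomorphism} $\lambda$ is a connected subgroup $S_\lambda \leq V \times V$, definable with parameters, which projects onto the first factor with finite kernel. For $X \subset V$, we write $S_\lambda(X)$ for the image of $X$ under the relation $S_\lambda$. The sum and the product of two quasi-endomorphisms are the connected components of their pointwise sum and of their composite.

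\begin{fact}[\cite{hp}, \cite{hru87}; see {\cite[Chapter 4]{pillay}}]
\label{modular}
The quasi-endomorphisms of $V$ form a division ring $D$. Every subset of $V^n$ definable over a model is a Boolean combination of cosets, definable over that model, of connected subgroups definable over $\acl(\emptyset)$. If $V_0 = V \cap \acl(\emptyset)$, then $V/V_0$ is a $D$-vector space, in which algebraic closure is linear span.
\end{fact}

\bigskip
\section{Frames and bundles}
\label{frames}
\noindent

A \emph{frame} is a finite indexed family $\X$ of definable sets, one of which is $V$. We write $\dcl(\X)$ and $\Aut(\UU/\X)$ for the definable closure and the pointwise stabilizer of the union of these sets in $\UU$.

A \emph{reduct on $\X$} is a structure with one sort $X(M)$ for each $X \in \X$, and with countably many relations between these sorts, all definable in $T$. It is a \emph{finite reduct} if there are finitely many relations. The theory of a reduct is $\omega$-stable, and $V$ is strongly minimal in it. A group is \emph{oligomorphic on $V$} if it has finitely many orbits on each $V(M)^n$.

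\begin{definition}
A reduct is \emph{anchored} if whenever $N \preceq N'$ are models of its theory with $V(N) = V(N')$, we have $N = N'$.
\end{definition}

Adding relations to an anchored reduct keeps it anchored. The next lemma is the usual Baldwin--Lachlan argument.

\begin{lemma}
\label{anchor}
An anchored reduct whose automorphism group is oligomorphic on $V$ is totally categorical.
\end{lemma}

\begin{proof}
Let $N$ be a model of its theory. The prime model over $V(N)$ embeds elementarily in $N$ over $V(N)$, and so equals $N$. In particular $|N| = |V(N)|$. There are finitely many types in each $V^n$, so the algebraic closure of a finite subset of $V$ has finite intersection with $V$. Hence $V(N)$ has dimension $|N|$. If $N'$ is a model of the same cardinality, there is therefore an elementary bijection $V(N) \to V(N')$. It extends to an elementary embedding $N \to N'$, which is onto because the reduct is anchored.
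\end{proof}

\begin{definition}
A frame is \emph{tame} if it carries an anchored finite reduct, and all finite reducts on it are $\aleph_0$-categorical.
\end{definition}

The hypothesis of Theorem \ref{transfer} says that $\{V\}$ is tame.

\begin{rmk}
\label{criterion}
By Lemma \ref{anchor}, a finite reduct on a tame frame can be expanded to a finite reduct that is anchored and totally categorical. Conversely, suppose that $\X$ carries an anchored finite reduct. Then each of the following implies that $\X$ is tame:
\begin{enumerate}
\item $\X$ is contained in a tame frame;
\item the automorphism group of every finite reduct on $\X$ is oligomorphic on $V$.
\end{enumerate}
For (2), add the anchoring relations to a given finite reduct and apply Lemma \ref{anchor}.
\end{rmk}

\begin{lemma}
\label{dclstep}
If $\X$ is tame and $E \subset \dcl(\X)$ is definable, then $\X \cup \{E\}$ is tame.
\end{lemma}

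\begin{proof}
By compactness, $E$ is the union of the images of finitely many definable partial functions $f_i$ on products of members of $\X$. Adding their graphs to an anchored finite reduct on $\X$ gives an anchored reduct. Given a finite reduct $\bR$ on $\X \cup \{E\}$, pull back its relations, and equality on $E$, along the $f_i$. This gives a finite reduct on $\X$ whose automorphisms all extend to $\bR$. Now use Remark \ref{criterion}(2).
\end{proof}

\begin{definition}
A \emph{bundle over $\X$} consists of sets $B, G \in \X$, a definable map $G \to B$ whose fibers $G_b$ are groups, a definable surjection $\pi : P \to B$, and a regular right action of $G_b$ on each fiber $P_b$. The group laws and the actions must be uniformly definable. The bundle is \emph{abelian} if all the $G_b$ are.

For a finite group $H$, a \emph{principal $H$-bundle} over $B \in \X$ is a definable surjection $P \to B$, with a definable right action of $H$ which is regular on each fiber.
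\end{definition}

We code finite groups inside $\dcl(\emptyset)$. A principal $H$-bundle then becomes a bundle once $B \times H$ is added to the frame, which Lemma \ref{dclstep} allows.

In both cases, if $\X$ carries an anchored finite reduct, so does $\X \cup \{P\}$: add the projections and the action. Indeed, a fiber cannot grow in an elementary extension unless the group acting on it does.

For $y = (b_1, \dots, b_k) \in B^k$, put $P_y = \prod_i P_{b_i}$ and $G_y = \prod_i G_{b_i}$. The $b_i$ need not be distinct. We now replace any finite set of relations on a bundle by a single equivariant map.

\begin{lemma}
\label{encode}
Let $P$ be a bundle over $\X$, and let $\bR$ be a finite reduct on $\X \cup \{P\}$, each of whose relations has at most $k$ variables in $P$, where $k \geq 1$. There are:
\begin{itemize}
\item a definable set $E \subset \dcl(\X)$ with a definable map onto $B^k$, and uniformly definable transitive actions of $G_y$ on the fibers $E_y$;
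\item a definable map $e : P^k \to E$, sending each $P_y$ equivariantly onto $E_y$;
\item for each relation $R$ of $\bR$, a definable relation $R^\flat$ on $\X \cup \{E\}$ such that $R(\ox, \oz)$ is equivalent to $R^\flat(e(\ox), \oz)$.
\end{itemize}
\end{lemma}

\begin{proof}
Using dummy variables, write each relation as $R(\ox, \oz)$, with $\ox \in P^k$ and $\oz$ ranging over members of $\X$. For $\ox \in P_y$, let
\[ Z_R(\ox) = \{ (g, \oz) : g \in G_y \text{ and } R(\ox g, \oz) \}. \]
Let $e(\ox)$ be the tuple consisting of $y$ and the codes of the sets $Z_R(\ox)$, and let $E$ be the image of $e$. By Fact \ref{stabemb}, $E \subset \dcl(\X)$. Since $Z_R(\ox h) = \{ (g, \oz) : (hg, \oz) \in Z_R(\ox) \}$, the action of $G_y$ descends to $E_y$. Finally, $R(\ox, \oz)$ holds exactly when $(1, \oz) \in Z_R(\ox)$.
\end{proof}

Suppose $\gamma$ is an automorphism of a reduct containing $E$ and the relations $R^\flat$. A \emph{lift} of $\gamma$ is a permutation $\tilde\gamma$ of $P(M)$ such that $e(\tilde\gamma \ox) = \gamma(e(\ox))$ for all $\ox \in P(M)^k$. Together with the restriction of $\gamma$ to $\X$, a lift is an automorphism of $\bR$.

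So we have a method for proving that $\X \cup \{P\}$ is tame. Given $\bR$, we find a finite reduct on some tame frame containing $\X$ and $E$, which includes the $R^\flat$ and all of whose automorphisms lift. Then Remark \ref{criterion}(2) applies.

\bigskip
\section{Abelian bundles and finite skeleta}
\label{abelian}
\noindent

We start with a chain condition for systems of groups indexed by finite tuples, of the kind first used in \cite{az}.

\begin{prop}
\label{skeleton}
Let $\bN$ be an anchored, totally categorical reduct. Let $Q$ be a sort of $\bN$, and $Q \to Y$ a family of abelian groups $Q_y$ which is $\emptyset$-definable in $\bN$. Suppose that for each $n$ we are given subgroups
\[ I_{\oy} \leq Q_{y_1} \times \cdots \times Q_{y_n} \qquad (\oy \in Y^n), \]
forming a family $\emptyset$-definable in $\bN$. Then there is $n_0$ with the following property. If $q \in \prod_{y \in Y} Q_y$ satisfies $q|\oy \in I_{\oy}$ for all $\oy$ of length at most $n_0$, then it does so for all finite $\oy$.
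\end{prop}

\begin{proof}
Form $\bN^*$ by adding to $\bN$ a second copy $Q^*$ of $Q$, with the following structure: the projection to $Y$, the action of each $Q_y$ on $Q^*_y$ by translation, and for each $n$ the relation $J_n = \bigcup_{\oy \in Y^n} I_{\oy}$, regarded as a subset of $(Q^*)^n$. The identification of $Q^*$ with $Q$ is not included.

Then $\bN^*$ is an anchored reduct, and every automorphism of $\bN$ extends to it. By Lemma \ref{anchor} it is totally categorical. By Fact \ref{finlang}, there is $n_0$ such that forgetting the $J_n$ with $n > n_0$ does not change its automorphism group.

Given $q$, consider the permutation that is the identity on $\bN$ and translates each $Q^*_y$ by $q(y)$. It preserves the projection and the action. It preserves $J_n$ if and only if $q|\oy \in I_{\oy}$ for all $\oy \in Y^n$. The result follows.
\end{proof}

\begin{prop}
\label{abelianstep}
If $\X$ is tame and $P$ is an abelian bundle over $\X$, then $\X \cup \{P\}$ is tame.
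\end{prop}

\begin{proof}
Let $\bR$ be a finite reduct on $\X \cup \{P\}$, and take $k$, $E$ and $e$ from Lemma \ref{encode}. We write the actions additively, and put $Y = B^k$. Let $Q_y$ be the quotient of $G_y$ by the kernel of its action on $E_y$. As $G_y$ is abelian, $Q_y$ acts regularly on $E_y$. Let $Q$ be the disjoint union of the $Q_y$.

The frame $\X \cup \{E, Q\}$ is tame by Lemma \ref{dclstep}. Choose an anchored, totally categorical finite reduct $\bN_0$ on it which includes the $R^\flat$, the projections of $G$, $E$ and $Q$, the group laws, the quotient maps $G_y \to Q_y$ and the actions on $E$. For the rest of the proof, all points are in $M$.

Let $y = (b_1, \dots, b_k)$, and let $g$ and $s$ be sections of $G$ and $P$ over a subset of $B$ containing the $b_i$. Write $\partial g(y)$ for the image of $(g(b_1), \dots, g(b_k))$ in $Q_y$, and put $e_s(y) = e(s(b_1), \dots, s(b_k))$. Thus $e_{s+g} = e_s + \partial g$. For $\oy \in Y^n$, define
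\begin{align*}
I_{\oy} &= \{ (\partial g(y_1), \dots, \partial g(y_n)) : g \text{ a section of } G \}, \\
W_{\oy} &= \{ (e_s(y_1), \dots, e_s(y_n)) : s \text{ a section of } P \},
\end{align*}
where the sections are taken over the finite subset of $B$ occurring in $\oy$. The set $W_{\oy}$ is a single orbit of the group $I_{\oy}$.

For each $n$, the groups $I_{\oy}$ form a family $\emptyset$-definable in $\bN_0$. Let $n_0$ be given by Proposition \ref{skeleton}. The set $W_n = \bigcup_{\oy \in Y^n} W_{\oy} \subset E^n$ is definable in $T$, though perhaps not in $\bN_0$. Let $\bN_1$ be the expansion of $\bN_0$ by $W_1, \dots, W_{n_0}$. It is a finite reduct on a tame frame, so it suffices to lift an arbitrary $\gamma \in \Aut(\bN_1)$.

Fix any set-theoretic section $s$ of $P$ over $B$. Define $q \in \prod_y Q_y$ by
\[ \gamma(e_s(\gamma^{-1} y)) = e_s(y) + q(y). \]
If $\oy$ has length $n \leq n_0$, then $\gamma$ preserves $W_n$, so both $e_s|\oy$ and $(e_s + q)|\oy$ belong to $W_{\oy}$. Hence $q|\oy \in I_{\oy}$. By the choice of $n_0$, this holds for every finite $\oy$.

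\begin{claim}
There is a section $g$ of $G$ over $B$ with $\partial g = q$.
\end{claim}

\begin{proof}
Write $B$ as an increasing union of finite sets $B_j$. Let $\Sigma_j$ be the set of sections $g$ over $B_j$ such that $\partial g = q$ on $B_j^k$. Taking for $\oy$ an enumeration of $B_j^k$, we see that $\Sigma_j$ is non-empty. It is a coset of a subgroup definable with parameters.

For fixed $j$, the restrictions to $B_j$ of the sets $\Sigma_m$, for $m \geq j$, form a descending chain of such cosets. By $\omega$-stability, the chain is eventually equal to some non-empty $\Sigma_j'$. The restriction maps $\Sigma'_{j+1} \to \Sigma'_j$ are onto, so we can choose compatible elements of the $\Sigma'_j$.
\end{proof}

Put $s' = s + g$, so that $e_{s'}(\gamma y) = \gamma(e_s(y))$ for all $y$. Define a permutation of $P$ by
\[ \tilde\gamma(s(b) + h) = s'(\gamma b) + \gamma(h) \qquad (b \in B,\ h \in G_b). \]
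If $\ox = s(y) + h$ with $h \in G_y$, then $e(\tilde\gamma \ox) = e_{s'}(\gamma y) + \gamma(h) = \gamma(e_s(y) + h) = \gamma(e(\ox))$. So $\tilde\gamma$ is a lift of $\gamma$.
\end{proof}

Commutativity was used to define the groups $I_{\oy}$ in $\bN_0$, without reference to $P$. This is what allowed us to choose $n_0$ first, and only then to add the relations $W_n$. Non-abelian groups need another argument.

\bigskip
\section{Finite bundles and retractions}
\label{finite}
\noindent

\begin{prop}
\label{finitestep}
Let $\X$ be tame, let $H$ be a finite group, and let $P$ be a principal $H$-bundle over $B \in \X$. Then $\X \cup \{P\}$ is tame.
\end{prop}

\begin{proof}
We use induction on $|H|$, for all tame frames at once. By Remark \ref{criterion}(1) we may enlarge $\X$ to any tame frame, and we assume that $B \times H \in \X$. If $H$ is abelian, Proposition \ref{abelianstep} applies. If $H$ has a proper non-trivial normal subgroup $H_1$, apply the induction hypothesis to $P/H_1 \to B$ and then to $P \to P/H_1$. So assume that $H$ is simple and non-abelian.

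Let $\bR$ be a finite reduct on $\X \cup \{P\}$, and take $k$, $E$ and $e$ from Lemma \ref{encode}. We work in $\UU$ until the last step.

For $b \in B$, let $\Gamma_b$ be the group of permutations of $P_b$ that commute with $H$. It is isomorphic to $H$ and acts regularly on $P_b$. For $y = (b_1, \dots, b_k)$, let
\[ K_y = \{ \kappa \in \Gamma_{b_1} \times \cdots \times \Gamma_{b_k} : e \circ \kappa = e \text{ on } P_y \}. \]
These finite groups are uniformly definable. Each $\sigma \in \Aut(\UU/\X)$ induces elements $\sigma_b \in \Gamma_b$. Since $\sigma$ fixes $E$ pointwise, $(\sigma_{b_1}, \dots, \sigma_{b_k}) \in K_y$.

Call an isomorphism $\Gamma_b \to \Gamma_{b'}$ a \emph{link} if its graph is the projection of some $K_y$ to two coordinates $i,j$ with $b_i = b$ and $b_j = b'$. The inverse of a link is a link, and a link sends $\sigma_b$ to $\sigma_{b'}$ for every $\sigma \in \Aut(\UU/\X)$. Composites of links form a groupoid with set of objects $B$.

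The existence of a link from $b$ to $b'$ is a definable relation on $B$. As $\X$ is tame, this graph is $\aleph_0$-categorical, so its components have diameter at most some $d$. In particular, lying in the same component is a definable relation. Call a component \emph{degenerate} if it contains a point $b$ such that one of the following holds:
\begin{itemize}
\item[(a)] $b = b_i$ for some $y$ and $i$ with $\pr_i(K_y) \neq \Gamma_b$;
\item[(b)] some composite of links $\Gamma_b \to \Gamma_b$ is not the identity.
\end{itemize}

In (b), it is enough to consider composites of at most $2d+1$ links. Indeed, fix $b_0$ in the component, and choose for each $b$ a composite $\mu_b : \Gamma_{b_0} \to \Gamma_b$ of at most $d$ links. If $\mu_{b'}^{-1} \lambda \mu_b$ is the identity for every link $\lambda : \Gamma_b \to \Gamma_{b'}$ in the component, then every closed composite is the identity.

So the union $B_1$ of the degenerate components is definable. Let $B_2 = B \setminus B_1$, and let $P_1$ and $P_2$ be the parts of $P$ over $B_1$ and $B_2$.

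\begin{claim}
\label{degenerate}
There is a tame frame containing $\X$ and $P_1$.
\end{claim}

\begin{proof}
For $b \in B_1$, the subgroup $\{ \sigma_b : \sigma \in \Aut(\UU/\X) \}$ of $\Gamma_b$ is proper. If $b$ satisfies (a), it lies in $\pr_i(K_y)$. If $b$ satisfies (b), it is fixed pointwise by a non-trivial automorphism of $\Gamma_b$. Links carry these subgroups onto one another, which gives the statement on all of $B_1$.

So $P_b$ is not a single orbit of $\Aut(\UU/\X)$. By Fact \ref{stabemb}, some formula $\varphi(x, \oz)$, with $\oz$ ranging over members of $\X$, has an instance separating two points of $P_b$. By compactness, finitely many formulas suffice for all $b \in B_1$. Apply Lemma \ref{encode} to them, with $k = 1$. We obtain an equivariant map $e' : P \to E'$ over $B$, with $E' \subset \dcl(\X)$, which is not constant on any $P_b$ with $b \in B_1$.

Every point of $e'(P_1)$ therefore has a proper subgroup of $H$ as its stabilizer. For each proper subgroup $H'$, the restriction of $e'$ over the points of $e'(P_1)$ with stabilizer $H'$ is a principal $H'$-bundle. By Lemma \ref{dclstep} and the induction hypothesis, we can add these bundles to $\X$ one after another, and then add their union $P_1$.
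\end{proof}

If $b$ and $b'$ lie in the same non-degenerate component, there is a unique composite of links $\lambda_{b,b'} : \Gamma_b \to \Gamma_{b'}$. These maps are uniformly definable, and $\lambda_{b',b''} \circ \lambda_{b,b'} = \lambda_{b,b''}$. In other words, they give a retraction on each such component, as in \cite{gk} and \cite{jim}.

Let $\Lambda$ be the group of all families $(\kappa_b)_{b \in B}$, with $\kappa_b \in \Gamma_b$, such that $\kappa_b = 1$ on $B_1$ and $\lambda_{b,b'}(\kappa_b) = \kappa_{b'}$ whenever $\lambda_{b,b'}$ is defined. It acts on $P$. An element of $\Lambda$ can be prescribed freely at one point of each non-degenerate component.

\begin{claim}
\label{invariant}
The map $e$ is invariant under $\Lambda$.
\end{claim}

\begin{proof}
This is the usual argument about subdirect products of simple groups. Fix $\kappa \in \Lambda$ and $y = (b_1, \dots, b_k)$. Let $L_j$ be the kernel of $\pr_j$ on $K_y$. For $i$ with $b_i \in B_2$, we have $\pr_i(K_y) = \Gamma_{b_i}$. Put $J(i) = \{ j : L_j \leq L_i \}$.

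If $j \in J(i)$, then $\Gamma_{b_i}$ is a quotient of $\pr_j(K_y) \leq \Gamma_{b_j}$. Comparing orders, $\pr_j(K_y) = \Gamma_{b_j}$ and $L_j = L_i$. So the projection of $K_y$ to the coordinates $i,j$ is the graph of a link, which must be $\lambda_{b_i, b_j}$. It follows that the sets $J(i)$ partition $\{ i : b_i \in B_2 \}$.

If $j \notin J(i)$, then $\pr_i(L_j)$ is a non-trivial normal subgroup of $\Gamma_{b_i}$, hence all of it. If two normal subgroups of $K_y$ both project onto $\Gamma_{b_i}$, then so does their intersection, because it contains their commutator subgroup and $\Gamma_{b_i}$ is perfect. Therefore $\bigcap_{j \notin J(i)} L_j$ projects onto $\Gamma_{b_i}$.

Choose an element of this intersection with $i$-th coordinate $\kappa_{b_i}$. Its $j$-th coordinate is $\kappa_{b_j}$ for $j \in J(i)$, and $1$ for the other $j$. Multiplying one such element for each class $J(i)$, we get $(\kappa_{b_1}, \dots, \kappa_{b_k}) \in K_y$.
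\end{proof}

For $o, x \in P_2$ lying over the same component, let $u(o,x)$ be the code of the $\Lambda$-orbit of $(o,x)$, which is a finite set. The map $u$ is definable. Any $\sigma \in \Aut(\UU/\X)$ acts on $P_2$ as an element of $\Lambda$, so the image $U$ of $u$ lies in $\dcl(\X)$ by Fact \ref{stabemb}.

Let $\rho : U \to B_2$ send $u(o,x)$ to $\pi(o)$. Since $\Gamma_b$ is regular on $P_b$, for each $o \in P_b$ with $b \in B_2$ the map $x \mapsto u(o,x)$ is a bijection from the part of $P$ over the component of $b$ onto $\rho^{-1}(b)$.

Given $\ox \in P^k$, choose one point $o_c$ over each non-degenerate component $c$ that it meets. Put $z_i = x_i$ if $x_i \in P_1$, and $z_i = u(o_c, x_i)$ if $x_i$ lies over $c$. Call $\oz$ a \emph{coordinate tuple} of $\ox$.

Suppose that $\ox$ and $\ox'$ have a common coordinate tuple, obtained from base points $o_c$ and $o'_c$ respectively. Then $\pi(o_c) = \pi(o'_c)$, so some $\kappa \in \Lambda$ sends each $o_c$ to $o'_c$. For $x_i$ over $c$ we have $u(o'_c, \kappa x_i) = u(o_c, x_i) = u(o'_c, x'_i)$, and so $\kappa \ox = \ox'$. By Claim \ref{invariant}, $e(\ox) = e(\ox')$. Hence there is a definable partial function $e^\flat$ on $(P_1 \sqcup U)^k$ such that $e(\ox) = e^\flat(\oz)$ whenever $\oz$ is a coordinate tuple of $\ox$.

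By Claim \ref{degenerate} and Lemma \ref{dclstep}, some tame frame contains $\X$, $P_1$, $E$ and $U$. Let $\bN$ be the finite reduct on it given by the $R^\flat$, the set $B_2$, the relation of lying in the same component, $\rho$ and $e^\flat$. We now work in $M$, and lift an arbitrary $\gamma \in \Aut(\bN)$.

For each non-degenerate component $c$, choose a point $o_c$ over $c$ and a point $o'_c$ over $\gamma(\pi(o_c))$. Let $\tilde\gamma$ agree with $\gamma$ on $P_1$. For $x$ over $c$, define $\tilde\gamma x$ by
\[ u(o'_c, \tilde\gamma x) = \gamma(u(o_c, x)). \]
This maps the part of $P$ over $c$ bijectively onto the part over $\gamma(c)$, so $\tilde\gamma$ is a permutation of $P$. If $\oz$ is the coordinate tuple of $\ox$ obtained from the $o_c$, then $\gamma \oz$ is a coordinate tuple of $\tilde\gamma \ox$. Thus $e(\tilde\gamma \ox) = e^\flat(\gamma \oz) = \gamma(e(\ox))$, as required.
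\end{proof}

\bigskip
\section{Towers}
\label{towers}
\noindent

We now check that the three steps treated so far reach every definable set. The following is a more precise form of Theorem \ref{transfer}.

\begin{theorem}
\label{alltame}
If $\{V\}$ is tame, then every frame is contained in a tame frame.
\end{theorem}

\begin{proof}
Call a frame a \emph{tower} if it is obtained from $\{V\}$ by finitely many steps, each of which adds a definable subset of the definable closure, a principal bundle with finite group, or an abelian bundle. Towers are tame, by Lemma \ref{dclstep} and Propositions \ref{abelianstep} and \ref{finitestep}. The union of two towers is a tower.

Let $\Ac \subset \UU$ be the union of all members of all towers. It suffices to show that $\Ac$ contains every element of $\UU$. Indeed, by compactness each definable set is then covered by finitely many members of towers, and so belongs to a tower.

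\begin{claim}
\label{closure}
The set $\Ac$ is algebraically closed. If an abelian group $G_0 \subset \Ac$ acts regularly on a set $P_0$, and all these data are definable over $\Ac$, then $P_0 \subset \Ac$.
\end{claim}

\begin{proof}
Clearly $\Ac$ is definably closed. Suppose that $\varphi(x,b)$ has exactly $m \geq 1$ solutions, where $b$ lies in a member $B$ of a tower. Shrinking $B$, we may assume this holds for every parameter in $B$. The enumerations of the solution sets form a principal bundle over $B$, whose group is the symmetric group on $m$ letters. So the solutions of $\varphi(x,b)$ lie in $\Ac$.

For the second statement, let the data be defined over $b \in B$, with $B$ a member of a tower. By compactness, $G_0$ is contained in a member $Z$ of a tower. Shrink $B$ so that for every parameter in it, the same formulas define an abelian group contained in $Z$, acting regularly on a non-empty set. The total space of these groups is a definable subset of $B \times Z$. So these sets form an abelian bundle over a tower.
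\end{proof}

Let $a \in \UU$. Choose $b \in \Ac$ minimizing the Morley rank of $a$ over $b$, and put $A = \acl(b) \subset \Ac$. Then $a$ is independent from $\Ac$ over $A$. Suppose that $a \notin A$. Take $a_1$ and $q$ from Fact \ref{binding}, and let $G$ be the binding group given there.

As $V \subset \Ac$, the element $a_1$ is independent from $V$ over $A$, and so is every realization of $q$. Since $q$ is stationary, its realizations all have the same type over $A \cup V$. So $G$ is transitive on $q(\UU)$, which is therefore an $A$-definable set. The connected component $G^0$ has finitely many orbits on it, each defined over $\acl(A) = A$. Hence $G^0$ is transitive too.

As an abstract group, $G$ is interpretable with finitely many parameters in a model of the theory of some finite reduct on $\{V\}$. It is thus $\aleph_0$-categorical and $\omega$-stable. By Fact \ref{bcm} it has an abelian subgroup of finite index, and the center of the centralizer of that subgroup is a definable one. So $G^0$ is abelian. Being faithful and transitive, its action on $q(\UU)$ is regular.

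An automorphism $\sigma \in \Aut(\UU/A \cup V)$ acts on $G$ as conjugation by $\sigma|q(\UU) \in G$. Since $G^0$ is abelian of finite index, each of its elements has a finite orbit. So $G^0 \subset \acl(A \cup V) \subset \Ac$. Claim \ref{closure} now gives $a_1 \in \Ac$. But $a_1 \in \dcl(Aa) \setminus A$, which contradicts the independence of $a$ from $\Ac$ over $A$. Hence $a \in A \subset \Ac$.
\end{proof}

\bigskip
\section{The division ring}
\label{ring}
\noindent

In this section, the geometry of $T$ is locally modular and non-trivial. By \cite{hru87} (see also \cite[Chapter 5]{pillay}), after naming finitely many parameters we can take $V$ to be a strongly minimal group. Let $D$ be its division ring. We first check the hypothesis of Theorem \ref{alltame}. Strongly minimal groups with finite $D$ were already considered in \cite{bb}. We give a direct argument.

\begin{prop}
\label{base}
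If $D$ is an algebraic extension of $\mathbb{F}_p$, then $\{V\}$ is tame.
\end{prop}

\begin{proof}
By Fact \ref{modular} and Remark \ref{criterion}, it suffices to do the following. Given finitely many connected subgroups $H$ of powers of $V$, definable over $M$, and finitely many points of $V(M)$, we must find a group of additive automorphisms of $V(M)$ that preserves them all and is oligomorphic on $V$. Note that $pV = 0$, since $p = 0$ in $D$.

Let $H \leq V^n$ be one of the subgroups. After permuting coordinates, it projects onto the first $r$ coordinates with finite kernel. For $i \leq r < j$, let $\lambda_{ji} \in D$ be the connected component of
\[ \{ (x_i, x_j) : \ox \in H, \text{ and } x_l = 0 \text{ for all } l \leq r \text{ with } l \neq i \}. \]
Choose a finite subfield $F \subset D$ containing these elements, for all the given $H$.

Consider the finite subgroups
\[ C_0 = \sum_{\lambda, \mu \in F} S_\mu(S_\lambda(0)), \qquad C = \sum_{\lambda \in F} S_\lambda(C_0). \]
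We have $C_0 \subset C$, and $S_\mu(S_\lambda(x)) = S_{\mu\lambda}(x) + S_\mu(S_\lambda(0))$ for all $x$. Hence $S_\mu(C) \subset C$ for all $\mu \in F$, and each $\mu \in F$ induces an endomorphism of $V/C$. A definable homomorphism from a connected group with finite image is zero, so these endomorphisms make $V/C$ an $F$-vector space.

For the same reason, the equations $x_j = \sum_{i \leq r} \lambda_{ji} x_i$ hold modulo $C$ on $H$. Since $H$ projects onto $V^r$, its image in $(V/C)^n$ is the full solution set of these equations. Put $\oV = V(M)/C$. The image of $H(M)$ in $\oV^n$ is then $A_H \otimes_F \oV$, for some subspace $A_H \leq F^n$.

Choose an additive section $s : \oV \to V(M)$. Let $W$ be the set of $w \in \oV$ such that $(s(a_1 w), \dots, s(a_n w)) \in H$ for each of the given $H$ and each $(a_1, \dots, a_n) \in A_H$. These tuples always lie in $H + C^n$, in which $H$ has finite index. So $W$ is an $F$-subspace of finite codimension. Write $\oV = W_0 \oplus W_1$, where $W_1 \subset W$, and $W_0$ is finite and contains the images of the given points.

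Extend $g \in \GL_F(W_1)$ by the identity on $W_0$, and let it act on $V(M) = C \oplus s(\oV)$ by
\[ x \mapsto x + s\big((g-1)(x + C)\big). \]
This action fixes the given points. For $\ox \in H(M)$, the tuple $(g-1)(\ox + C^n)$ lies in $A_H \otimes_F W$, so its image under $s$ lies in $H$. Thus $H$ is preserved. Finally, $\GL_F(W_1)$ is oligomorphic on $V$, because $F$, $C$ and $W_0$ are finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Suppose that $D$ is algebraic over a finite field. By Proposition \ref{base} and Theorem \ref{alltame}, the home sort belongs to a tame frame. So any finite set of formulas of the original theory is part of a totally categorical finite reduct on that frame. This shows that $T$ is locally $\aleph_0$-categorical. By Fact \ref{fmp}, applied to the symbols occurring in a given sentence, it also shows that $T$ is pseudofinite. If the language is finite, then $T$ itself is $\aleph_0$-categorical, and hence totally categorical.

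Conversely, suppose that $T$ is locally $\aleph_0$-categorical, and let $\lambda \in D$ be non-zero. The compositional powers of $S_\lambda$ are all definable, over one finite set of parameters, in the imaginaries of one reduct of $T$ to finitely many formulas. So there are only finitely many of them, and $\lambda$ has finite order. By Jacobson's theorem \cite[Section 12]{lam}, a division ring whose non-zero elements all have finite order is commutative. It is then algebraic over a finite field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem \ref{known}, the geometry of $T$ is locally modular, so $D$ is defined. If every non-zero element of $D$ had finite order, then $D$ would be algebraic over a finite field by Jacobson's theorem. By Theorem \ref{structure}, the sentence axiomatizing $T$ would have a finite model, which is absurd.
\end{proof}

Recall that $T$ is almost strongly minimal if its home sort is algebraic over a strongly minimal set and finitely many parameters. In that case, we can say something about the second half of the conjecture.

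\begin{prop}
\label{asm}
If $T$ is finitely axiomatizable and almost strongly minimal, with non-trivial geometry, then $D$ is finitely generated as a ring.
\end{prop}

\begin{proof}
Morley rank is definable in $T$, so $V$ can be chosen definable over the prime model. All strongly minimal sets are non-orthogonal, so the home sort is algebraic over $V$ and finitely many parameters, which can also be found in the prime model. Naming a tuple with isolated type preserves finite axiomatizability. So does adding an imaginary sort, or a symbol for a definable relation.

We may thus assume that the language is finite and relational, with the home sort and $V$ as its sorts, and that it has a symbol $\varphi(x, \ov)$ with the following properties. For each $\ov \in V^n$ it has finitely many solutions $x$, and every element of the home sort is a solution for some $\ov$. For $W \subset V$, let $[W]$ consist of $W$ and all solutions of $\varphi(x, \ow)$ with $\ow \in W^n$.

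Write the axiom of $T$ using $\neg$, $\wedge$ and $\exists$. Replace each subformula $\exists x\, \psi$ with $x$ in the home sort by $\exists \ov\, \exists x\, (\varphi(x, \ov) \wedge \psi)$, and call the result $\theta$. Then $T$ is axiomatized by $\theta$ together with $\forall x \exists \ov\, \varphi(x, \ov)$.

Choose $m$ such that for each subformula $\psi(v, \ox)$ of $\theta$, with $v$ in $V$, every finite set $\psi(V, \ox)$ has at most $m$ elements. Take an infinite independent set $\{e_i : i < \omega\}$ in $V(\UU)$. Let $W$ be the smallest subset of $V$ containing the $e_i$ and every finite set $\psi(V, \ox)$ with $\ox$ in $[W]$. Put $N = [W]$.

A set $\psi(V, \ox)$ with $\ox$ in $N$ is either contained in $W$ or cofinite, and in the second case it meets $W$. By induction, subformulas of $\theta$ have the same truth values in $N$ and in $\UU$. So $N$ is a model of $T$, although it need not be an elementary substructure of $\UU$. Every permutation of the $e_i$ extends to an automorphism of $\UU$ that preserves $N$. The $e_i$ are therefore indiscernible in $N$, and hence independent in $N$.

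By Fact \ref{modular} and compactness, there is a finite set $\Phi \subset D$ such that the following holds in all models of $T$. Suppose that $\psi(v, \ox)$ is one of our subformulas, that $\ox$ lies in $[\ow]$ for a tuple $\ow$ of length $n|\ox|$, and that $\psi(V, \ox)$ has at most $m$ elements. Then each of these elements is, modulo $V_0$, a linear combination of $\ow$ with coefficients in $\Phi$.

Apply this inside $N$, following the construction of $W$. It shows that the $D$-vector space $V(N)/V_0$, computed in $N$, is generated by the $e_i$ as a module over the subring generated by $\Phi$. The $e_i$ are linearly independent over $D$, so this subring is $D$.
\end{proof}

A field that is finitely generated as a ring is finite. So by Theorem \ref{main}, the division ring in Proposition \ref{asm} is never commutative. This applies in particular to every finitely axiomatizable strongly minimal theory with non-trivial geometry, whether or not it is the theory of a group.

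\begin{rmk}
Theorem \ref{transfer} also applies to trivial geometries, but there its hypothesis is a real restriction, even in a finite language. The integers with the successor function are not locally $\aleph_0$-categorical, and by the same theorem, neither is any strongly minimal set of Peretyat'kin's theory.
\end{rmk}

We used $\aleph_1$-categoricity to apply Fact \ref{finlang} and Lemma \ref{anchor}, and to reach every element from a single strongly minimal set. It would be interesting to know whether an $\omega$-stable theory of finite Morley rank is locally $\aleph_0$-categorical as soon as all its strongly minimal sets are. This would require a fourth kind of step, adding a family of strongly minimal sets orthogonal to the frame already built.

\end{document}
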